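\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

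\title{Extending ACM subschemes of codimension two from a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth hypersurface of degree $d$ and dimension $n$. Let $Z\subset X$ be an ACM subscheme of codimension $2$ which is cut out in degree $e$ and satisfies a condition on either its dualizing sheaf or its singularities. We prove that $Z$ is extendable if $e<\fl{\frac{n-3}{2}}d$, and also if $X$ is general, $d\geq3$ and $e<\fl{\frac{n-2}{2}}d$. The first bound is exact for $5\le n\le 8$ and $d$ even. The second is optimal in every even dimension, up to an additive constant depending only on $n$. It follows that globally generated ACM bundles split when their first Chern class obeys the same bounds.
\end{abstract}

\maketitle

\section{Introduction}

Lefschetz theorems describe how much of the geometry of a hypersurface comes from the ambient space. For divisors the answer is classical. If $X\subset\bbP^{n+1}$ is smooth of dimension $n\geq 3$, then every effective divisor on $X$ is cut out by a hypersurface. In codimension $2$, one calls a subscheme $Z\subset X$ {\it extendable} if it is the scheme-theoretic intersection of $X$ with a subscheme $\Sigma\subset\bbP^{n+1}$ of pure codimension $2$.

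\smallskip

Griffiths and Harris \cite{GH} raised the possibility that all curves on a general threefold of degree at least $6$ in $\bbP^4$ are extendable, and Voisin \cite{Voisin} found curves which are not. Mohan Kumar, Rao and Ravindra \cite{MPRV} generalised her examples using {\it arithmetically Cohen--Macaulay} (ACM) subschemes. For these, extendability is equivalent to the splitting of an associated ACM bundle. This links the problem to the conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} on the ranks of such bundles. See \cite{Kleppe,MPR} for rank $2$ and \cite{LRT} for Ulrich bundles.

\smallskip

Ravindra and Raychaudhury \cite{RR} gave a criterion which involves no bound on the rank. Let $X$ be general of degree $d$ and dimension $n\geq4$, and let $Z$ be a local complete intersection ACM subvariety of codimension $2$. Suppose that $I_{Z/X}(e)$ is globally generated and that the module of sections of $\omega_Z\otimes\omega_X^{-1}$ is generated in degree $-e$. They prove that $Z$ is extendable if
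\begin{equation}\label{old}
\binom{e+5}{4}\leq 2d-4,
\end{equation}
which allows $e$ to be of order $d^{1/4}$. More recently, Lopez, Ravindra and Raychaudhury \cite{LRR} classified the globally generated bundles with first Chern class $e$ on a very general hypersurface which are $(d-e-1)$-regular. All of these have $e\leq d-1$. In another direction, Chen and Yang \cite{CY} extend, up to embedded points, the positive-dimensional subvarieties of degree at most $sd$ of a general hypersurface, when $d$ is large in terms of $s$ and $n$.

\smallskip

Here we replace \eqref{old} by a bound of size roughly $nd/2$. The result applies to every smooth hypersurface, and $Z$ need not be integral or a local complete intersection. We also construct examples which show how close the bound is to being optimal.

\medskip

\noindent{\it Conventions.} The ground field is $\bbC$, and varieties are integral. Throughout, $X=\{f=0\}\subset\bbP^{n+1}$ is a smooth hypersurface of degree $d$ and dimension $n\geq3$. We put $S=\bbC[x_0,\dots,x_{n+1}]$, $R=S/(f)$, $I_Z=I_{Z/X}$, $\HH^i_*(\mathcal F)=\bigoplus_t\HH^i(\mathcal F(t))$ and $\Gamma_*=\HH^0_*$. A subscheme of pure codimension has no embedded components. A bundle is {\it split} if it is a direct sum of line bundles $\Oh_X(a)$, and $\bbP(\mathcal F)=\operatorname{Proj}\operatorname{Sym}\mathcal F$. A {\it general} hypersurface is one in a dense Zariski open set depending only on $n$ and $d$.

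\section{Statements of the main results}

A subscheme is ACM if its homogeneous coordinate ring is Cohen--Macaulay. For $Z\subset X$ of codimension $2$, this amounts to $\HH^i_*(I_Z)=0$ for $1\leq i\leq n-2$. A bundle $E$ on $X$ is ACM if $\HH^i_*(E)=0$ for $1\leq i\leq n-1$.

\begin{defn}
A Cohen--Macaulay subscheme $Z\subset X$ of pure codimension $2$ is {\it tame} if $P=\bbP(I_Z)$ is a variety with $1$-Du Bois singularities. The last condition means that the maps $\Omega^p_P\to\underline{\Omega}^p_P$ to the Du Bois complexes are quasi-isomorphisms for $p=0,1$.
\end{defn}

In this case $P$ is the blow-up of $X$ along $Z$. The subscheme $Z$ is tame whenever $P$ is smooth, and in particular whenever $Z$ is smooth. Our main result is the following.

\begin{thm}\label{main}
Let $X\subset\bbP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n\geq3$. An ACM subscheme $Z\subset X$ of codimension $2$ is extendable provided that, for some integer $e$,
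\begin{enumerate}
\item[(i)] either $e<\fl{\frac{n-3}{2}}d$, or $X$ is general, $d\geq3$ and $e<\fl{\frac{n-2}{2}}d$;
\item[(ii)] $I_Z(e)$ is globally generated;
\item[(iii)] either $\omega_Z\otimes\omega_X^{-1}(-e)$ is globally generated, or $Z$ is tame.
\end{enumerate}
If the first alternative in {\rm(iii)} holds, then {\rm(i)} may be replaced by $2e<d$.
\end{thm}

\begin{remark}
For $e\geq1$, the inequality \eqref{old} forces $2e<d$. The hypothesis of \cite{RR} on $\omega_Z$ implies the first alternative in (iii). So Theorem \ref{main} contains \cite[Theorem 1]{RR}, including its statement for threefolds. Condition (iii) cannot simply be deleted (Remark \ref{needed}).
\end{remark}

The geometric ingredient of the proof is an injectivity statement, in which $Z$ need not be ACM.

\begin{thm}\label{inj}
Let $Z\subset X$ be tame, with $I_Z(e)$ globally generated. For $2\leq i\leq n-2$ there is a homomorphism of graded $S$-modules
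\[
\tau:\bigoplus_{t\in\bbZ}\Ext^i_X(I_Z,I_Z(t))\lra\HH^{i+1}_*(\Omega^1_X)
\]
which is injective in all degrees $t<-e$.
\end{thm}

For bundles, Theorem \ref{main} gives the following strengthening of \cite[Theorem 3]{RR}.

\begin{thm}\label{bundles}
Let $E$ be a globally generated ACM bundle of any rank on $X$, with $\det E=\Oh_X(e)$. If condition {\rm(i)} of Theorem \ref{main} holds, or if $2e<d$, then $E$ is split.
\end{thm}

The next result limits any further improvement.

\begin{thm}\label{sharp}
Let $n\geq3$, $d\geq2$ and $k=\fl{\frac{n-1}{2}}$.
\begin{enumerate}
\item[(a)] Every smooth $X$ contains a tame ACM subscheme $Z$ of codimension $2$ which is not extendable, and such that $I_Z(e)$ is globally generated for
\[
e=k(d-2)+2^{n-1}.
\]
\item[(b)] Let $X$ be the Fermat hypersurface of even degree $d$, and let $e=2^{k-2}d$. Then $X$ carries a non-split globally generated ACM bundle with determinant $\Oh_X(e)$. It also contains a non-extendable ACM subscheme of codimension $2$ satisfying {\rm(ii)} and both alternatives in {\rm(iii)}.
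\end{enumerate}
\end{thm}

Let $e(X)$ be the least degree in which a non-extendable tame ACM subscheme of $X$ is cut out. If $X$ is general of even dimension $n\geq4$ and degree $d\geq3$, then Theorems \ref{main} and \ref{sharp}(a) give
\[
\frac{n-2}{2}\,d\ \leq\ e(X)\ \leq\ \frac{n-2}{2}\,d+2^{n-1}-n+2 .
\]
In part (b), the value of $e$ is $d/2$ for $n=3,4$, it is $d$ for $n=5,6$, and it is $2d$ for $n=7,8$. Hence the bounds of Theorems \ref{main} and \ref{bundles} for arbitrary smooth hypersurfaces are exact when $n\leq8$ and $d$ is even.

\begin{remark}
Two questions are not settled here. For general $X$ of odd dimension, our upper and lower bounds for $e(X)$ differ by $d$ plus a constant. Also, Theorem \ref{sharp}(a) concerns the tame alternative only. We do not claim that Theorem \ref{bundles} is optimal for general $X$ or for $n\geq9$. By analogy with \cite{BGS}, one may ask whether it holds for all $e<2^{k-2}d$.
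\end{remark}

Finally, if $Z$ is an integral local complete intersection, as in \cite{RR}, then in high dimension none of (i)--(iii) is needed. This follows by combining classical results, and we record it to complete the picture.

\begin{thm}\label{lci}
Suppose that $n\geq7$, or that $n=6$ and $X$ is very general of degree $d\geq3$. Then every local complete intersection ACM subvariety of codimension $2$ in $X$ is the intersection of $X$ with two hypersurfaces.
\end{thm}

To prove Theorem \ref{main}, we show that the powers of Eisenbud's operator \cite{Eis} give non-zero classes in $\Ext^{2j}_X(I_Z,I_Z(-jd))$ when $Z$ is not extendable. We then apply Theorem \ref{inj} with $j$ as large as possible.

Several of the ideas have earlier sources. The class with $j=1$, and its annihilation by forms of degree $d$ on a general hypersurface, were used for rank $2$ bundles in \cite{MPR}. Ein \cite{Ein} deduced splitting criteria from vanishing theorems, and vanishing on a blow-up is the method of \cite{BEL}. The map $\tau$ is modelled on Bloch's semiregularity map \cite{Bloch}, and related vanishing theorems for bundles are in \cite{LN}. The use of $1$-Du Bois singularities to retain Akizuki--Nakano vanishing follows Friedman and Laza \cite{FrL}. Under the first alternative in (iii), and for Theorem \ref{bundles}, only the classical vanishing theorem is needed.

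\section{Preliminaries on bundles and codimension two subschemes}

We use the Hartshorne--Serre correspondence in the following form.

\begin{lemma}\label{serre}
Let $Z\subset X$ be Cohen--Macaulay of pure codimension $2$, and suppose that $\ell=\omega_Z\otimes\omega_X^{-1}(-e)$ is generated by $r-1$ global sections. Then there is an exact sequence
\begin{equation}\label{hs}
0\lra\Oh_X^{\oplus r-1}\lra E\lra I_Z(e)\lra0
\end{equation}
with $E$ locally free. If $I_Z(e)$ is globally generated, then so is $E$.
\end{lemma}

\begin{proof}
We have $\mathcal Ext^1(I_Z(e),\Oh_X)=\ell$, and the higher $\mathcal Ext$ sheaves vanish. As $\HH^2(\Oh_X(-e))=0$, the given sections lift to $\Ext^1(I_Z(e),\Oh_X)$ and define \eqref{hs}. The connecting map $\Oh_X^{\oplus r-1}\to\ell$ is onto. So $\mathcal Ext^i(E,\Oh_X)=0$ for $i>0$, and $E$ is locally free. The last assertion follows from $\HH^1(\Oh_X)=0$.
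\end{proof}

\begin{lemma}\label{bertini}
Let $E$ be a globally generated bundle of rank $r\geq2$ with $\det E=\Oh_X(e)$. Then $r-1$ general sections give a sequence \eqref{hs} in which either $Z$ is empty, or $Z$ is Cohen--Macaulay of pure codimension $2$ and $\bbP(I_Z)$ is a smooth variety. In the latter case $I_Z(e)$ and $\omega_Z\otimes\omega_X^{-1}(-e)$ are globally generated.
\end{lemma}

\begin{proof}
The degeneracy locus $Z$ of general sections is empty or has the expected codimension $2$. Hence it is Cohen--Macaulay and \eqref{hs} is exact, by the Hilbert--Burch theorem. The scheme $\bbP(I_Z)\subset\bbP(E)$ is the intersection of $r-1$ general members of the base point free system $|\Oh_{\bbP(E)}(1)|$, so it is smooth. It is connected because it maps onto $X$ with projective spaces as fibres. The last assertion follows from \eqref{hs} and its dual.
\end{proof}

\begin{lemma}\label{transfer}
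Let $0\to L\to E\to I_Z(c)\to0$ be exact, with $E$ a bundle and $L$ split. Then $\HH^i_*(E)\cong\HH^i_*(I_Z(c))$ for $1\leq i\leq n-2$. Moreover, $\Gamma_*E$ has finite projective dimension over $R$ if and only if $\Gamma_*I_Z$ does.
\end{lemma}

\begin{proof}
The module $\Gamma_*L$ is free, and $\HH^i_*(L)=0$ for $1\leq i\leq n-1$. Both statements follow from the long exact sequence.
\end{proof}

\section{Homological characterizations of extendability}

The first two statements below are in substance contained in \cite{MPRV}; compare \cite[Corollary 2]{RR}. We give proofs because $Z$ is not assumed to be a local complete intersection.

\begin{lemma}\label{restrict}
Let $\cG$ be a torsion-free sheaf on $\bbP^{n+1}$ of depth at least $2$ at every closed point. If $\HH^1_*(\cG|_X)=0$, then $\Gamma_*(\cG|_X)$ has finite projective dimension over $R$.
\end{lemma}

\begin{proof}
Multiplication by $f$ maps $\HH^1(\cG(t-d))$ onto $\HH^1(\cG(t))$ for all $t$. These groups vanish for $t\ll0$ by the depth assumption, so $\HH^1_*(\cG)=0$. Thus $\Gamma_*(\cG|_X)=\Gamma_*\cG/f\,\Gamma_*\cG$. Since $f$ is a non-zerodivisor on $\Gamma_*\cG$, a finite free resolution of $\Gamma_*\cG$ over $S$ remains exact modulo $f$.
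\end{proof}

For the rest of this section, $Z\subset X$ is ACM of codimension $2$ and $I=\Gamma_*I_Z\subset R$. The modules $R/I$, $I$ and $R$ have depths $n-1$, $n$ and $n+1$ respectively.

\begin{prop}\label{pd}
$Z$ is extendable if and only if $I$ has finite projective dimension over $R$.
\end{prop}

\begin{proof}
Suppose that $Z=X\cap\Sigma$ with $\Sigma$ of pure codimension $2$. Then $f$ is a non-zerodivisor on $\Oh_\Sigma$, so $I_{\Sigma/\bbP^{n+1}}|_X=I_Z$. No closed point is associated to $\Oh_\Sigma$, so Lemma \ref{restrict} applies to $I_{\Sigma/\bbP^{n+1}}$.

Conversely, if $R/I$ has finite projective dimension, then this dimension is $2$ by the Auslander--Buchsbaum formula. By Hilbert--Burch, $I$ is generated by the maximal minors of a homogeneous $(m+1)\times m$ matrix over $R$. Lift this matrix to $S$, and let $\Sigma$ be defined by its maximal minors. Then $\Sigma\cap X=Z$, so $\Sigma$ has codimension at least $2$. Being determinantal, it is Cohen--Macaulay of pure codimension $2$.
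\end{proof}

Let $F_\bullet\to I$ be the minimal graded free resolution over $R$. The module $G=\ker(F_0\to I)$ is maximal Cohen--Macaulay. By \cite[\S6]{Eis}, it is the direct sum of a free module and $\coker\varphi$, where
\[
\varphi:Q_1\lra Q_0,\qquad\psi:Q_0(-d)\lra Q_1
\]
is a reduced matrix factorization of $f$. This means that $Q_0,Q_1$ are graded free $S$-modules, that $\varphi\psi$ and $\psi\varphi$ are multiplication by $f$, and that all entries lie in the irrelevant ideal $\mathfrak m$. From $F_2=Q_1\otimes R$ and $F_3=Q_0(-d)\otimes R$ onwards, the differentials of $F_\bullet$ are alternately $\psi$ and $\varphi$. By Proposition \ref{pd}, $Z$ is extendable exactly when $Q_0=0$.

\begin{prop}\label{operator}
If $Z$ is not extendable, then for every $j\geq1$ there is a non-zero element $\chi^j\in\Ext^{2j}_R(I,I)$ of degree $-jd$. For $2j\leq n-1$, its image in $\Ext^{2j}_X(I_Z,I_Z(-jd))$ is non-zero.
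\end{prop}

\begin{proof}
Lift the differentials of $F_\bullet$ to homogeneous matrices $\tilde\partial$ over $S$, using $\varphi$ and $\psi$ in the periodic range, and write $\tilde\partial^2=f\tilde\chi$. Then $\tilde\chi$ commutes with $\tilde\partial$. It therefore induces a chain map $\chi:F_{\bullet+2}\to F_\bullet(-d)$, which is an isomorphism of non-zero modules in large homological degree. A null-homotopic map between minimal complexes vanishes modulo $\mathfrak m$. Hence no power of $\chi$ is null-homotopic, which proves the first assertion.

Now apply $\mathbf R\mathrm{Hom}_R(I,-)$ to the triangle $\mathbf R\Gamma_{\mathfrak m}I\to I\to\mathbf R\Gamma_*I_Z\to$. The local cohomology of $I$ vanishes in degrees less than $n$. So the natural $R$-linear map
\[
\Ext^i_R(I,I)\lra\bigoplus_t\Ext^i_X(I_Z,I_Z(t))
\]
is injective for $i\leq n-1$.
\end{proof}

In the proof of Theorem \ref{main}, the generality of $X$ is used only through the next statement.

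\begin{prop}\label{generic}
Fix $n$, $d$ and $e$. There is a dense open set $U\subset S_d$ with the following property. If $f\in U$, and $Z\subset X$ is ACM of codimension $2$ with $I_Z(e)$ globally generated, then $S_d$ annihilates $\Ext^i_R(I,I)$ for all $i\geq2$.
\end{prop}

\begin{proof}
We first check that only finitely many pairs $(Q_0,Q_1)$ occur as $X$ and $Z$ vary. The ideal $I$ contains an $R$-regular sequence $g_1,g_2$ of degree $e$. Choose $n-1$ linear forms which are a system of parameters for $R/(g_1,g_2)$. They form a regular sequence on $R$ and on $A=R/I$. Let $\bar R$ and $\bar A$ be the quotients. Then $\bar A$ is a quotient of an Artinian complete intersection of type $(d,e,e)$. Furthermore,
\[
\Tor^R_i(A,\bbC)=\Tor^{\bar R}_i(\bar A,\bbC)
\]
is a subquotient of $\bar A\otimes_\bbC\Tor_i^{\bar R}(\bbC,\bbC)$. The graded dimension of the last factor depends only on $i$ and $d$, because $\bar R$ is a hypersurface ring of degree $d$ in three variables. So there are finitely many possibilities for $F_2$ and $F_3$, and hence for $(Q_0,Q_1)$.

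For each such pair, consider the algebraic set of triples $(\varphi,\psi,f')$ with $f'\in S_d$ and $\varphi\psi=f'\cdot\mathrm{id}$. Partition it into finitely many smooth locally closed subvarieties. By generic smoothness, there is a dense open $U\subset S_d$ over which all these pieces, for all the pairs, are smooth or empty.

Let $f\in U$ and $g\in S_d$. Lifting the tangent vector $g$ gives matrices $\dot\varphi,\dot\psi$ with
\[
\dot\varphi\,\psi+\varphi\,\dot\psi=g\cdot\mathrm{id}.
\]
Therefore multiplication by $g$ on $\coker\varphi$ is the composite
\[
(\coker\varphi)(-d)\xrightarrow{\ \psi\ }Q_1\otimes R\xrightarrow{\ \dot\varphi\ }\coker\varphi ,
\]
whose middle term is free. It follows that $g$ annihilates $\Ext_R^{i-1}(G,I)=\Ext^i_R(I,I)$ for $i\geq2$.
\end{proof}

\section{Proof of Theorem \ref{inj} via Akizuki--Nakano vanishing}

We need the following vanishing theorem. For smooth varieties it is that of Akizuki and Nakano. The general case is deduced in \cite{PS} from Saito's vanishing theorem. The range given there is $p+q<\dim P-\mathrm{lcdef}(P)$, and the defect $\mathrm{lcdef}(P)$ is zero for a local complete intersection.

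\begin{thm}[\cite{PS}]\label{AN}
Let $P$ be a projective local complete intersection variety and let $\mathcal M$ be an ample line bundle on $P$. Then $\mathbb H^q(P,\underline\Omega^p_P\otimes\mathcal M^{-1})=0$ for $p+q<\dim P$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{inj}]
Choose a resolution $0\to\cA\to\cB\to I_Z\to0$ by bundles of ranks $a$ and $a+1$. Note that $\det\cA\cong\det\cB$. Let $p:Y=\bbP(\cB)\to X$ be the projection and let $\cL$ be the tautological quotient of $p^*\cB$. Then $P=\bbP(I_Z)$ is the zero scheme of $p^*\cA\to\cL$. It has dimension $n$, because it is integral and birational to $X$. So $P$ is a local complete intersection of codimension $a$ in $Y$. With $\pi=p|_P$, its conormal bundle is $\pi^*\cA\otimes\cL^{-1}$, and adjunction gives $\omega_{P/X}\cong\cL^{-1}|_P$. From now on we write $\cL$ also for $\cL|_P$.

The Koszul resolution of $\Oh_P$ has terms $\bigwedge^mp^*\cA\otimes\cL^{-m}$ for $0\leq m\leq a$. Since $\mathbf Rp_*\cL^{-m}=0$ for $1\leq m\leq a$, we get
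\[
\mathbf R\pi_*\Oh_P=\Oh_X,\qquad\mathbf R\pi_*\cL=[\cA\to\cB]=I_Z .
\]
By Grothendieck duality,
\begin{equation}\label{push}
\mathbf R\pi_*\cL^{-1}=\Oh_X,\qquad\mathbf R\pi_*\cL^{-2}=\mathbf R\mathcal Hom(I_Z,\Oh_X).
\end{equation}

Let $C=[\pi^*\cA\otimes\cL^{-1}\to\Omega^1_{Y/X}|_P]$, in degrees $-1$ and $0$, be the cotangent complex of $\pi$. As $P$ is a reduced local complete intersection, its conormal sequence in $Y$ is exact on the left. This gives the first of the exact triangles
\[
\pi^*\Omega^1_X\lra\Omega^1_P\lra C\xrightarrow{+1},\qquad
C\lra\mathbf L\pi^*I_Z\otimes\cL^{-1}\lra\Oh_P\xrightarrow{+1}.
\]
The second comes from the Euler sequence $0\to\Omega^1_{Y/X}\to p^*\cB\otimes\cL^{-1}\to\Oh_Y\to0$. Indeed, the equations of $P$ are linear along the fibres of $p$, so the resulting map $\pi^*\cA\otimes\cL^{-1}\to\pi^*\cB\otimes\cL^{-1}$ is the one induced by $\cA\to\cB$.

Tensor both triangles with $\cL^{-1}$ and apply $\mathbf R\pi_*$. Put $T=\mathbf R\pi_*(C\otimes\cL^{-1})$. By \eqref{push} and the projection formula, we obtain exact triangles
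\begin{gather}
\Omega^1_X\lra\mathbf R\pi_*(\Omega^1_P\otimes\cL^{-1})\lra T\xrightarrow{+1},\label{t1}\\
T\lra\mathbf R\mathcal Hom(I_Z,I_Z)\lra\Oh_X\xrightarrow{+1}.\label{t2}
\end{gather}
Let $2\leq i\leq n-2$. Since $\HH^{i-1}_*(\Oh_X)=\HH^i_*(\Oh_X)=0$, the triangle \eqref{t2} identifies $\mathbb H^i(T(t))$ with $\Ext^i_X(I_Z,I_Z(t))$ for all $t$. Define $\tau$ to be the connecting map of \eqref{t1}. Both maps are induced by morphisms in the derived category of $X$, so they are $S$-linear.

In degree $t$, the kernel of $\tau$ is a quotient of
\[
\HH^i(P,\Omega^1_P\otimes\mathcal M^{-1}),\qquad\text{where }\mathcal M=\cL\otimes\pi^*\Oh_X(-t).
\]
Since $I_Z(e)$ is globally generated, $P$ embeds in $X\times\bbP(\HH^0(I_Z(e)))$, and $\mathcal M$ is the restriction of $\Oh(-t-e)\boxtimes\Oh(1)$. This is ample for $t<-e$. We have $\Omega_P^1\simeq\underline\Omega^1_P$ and $1+i<n$, so the group vanishes by Theorem \ref{AN}.
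\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{bundles}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Z$ satisfies (i)--(iii) and is not extendable. Note that $e\geq1$ by (ii).

We first reduce to the tame case. If the first alternative in (iii) holds, Lemma \ref{serre} gives a globally generated bundle $E$. Let $Z'$ be obtained from general sections of $E$ as in Lemma \ref{bertini}. Apply Lemma \ref{transfer} to both $Z$ and $Z'$, together with Proposition \ref{pd}. This shows that $\Gamma_*I_{Z'}$ has infinite projective dimension, so that $Z'$ is non-empty, and that $Z'$ is ACM and not extendable. It is tame, and $I_{Z'}(e)$ is globally generated. We may therefore replace $Z$ by $Z'$.

Suppose that $e<jd$ with $j=\fl{\frac{n-3}{2}}$. Then $j\geq1$. By Proposition \ref{operator} and Theorem \ref{inj},
\[
0\neq\tau(\chi^j)\in\HH^{2j+1}(X,\Omega^1_X(-jd)).
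\]
But $2j+2<n$, so this group is zero by Akizuki--Nakano vanishing on $X$. This is a contradiction.

For odd $n$ the two bounds in (i) agree. So let $n=2m\geq4$, $d\geq3$, $j=m-1$ and $e<jd$. We take $f$ in the open set given by Proposition \ref{generic} for the degree $jd-1$. As before, $\tau(\chi^j)$ is a non-zero element of $\HH^{n-1}(\Omega^1_X(-jd))$. It is now annihilated by $S_d$, because $\chi^j$ is. The Euler sequence shows that $\HH^{n-1}_*(\Omega^1_{\bbP^{n+1}}|_X)=0$. Hence the conormal sequence of $X$ gives an $S$-linear injection
\[
\HH^{n-1}_*(\Omega^1_X)\lra\HH^n_*(\Oh_X(-d)).
\]
We obtain a non-zero element of $\HH^n(\Oh_X(-md))$ annihilated by $S_d$. By Serre duality, it is a non-zero linear form on $R_{md+d-n-2}$ which vanishes on $S_d\cdot R_{md-n-2}$. However,
\[
md-n-2=m(d-2)-2\geq0,
\]
so these two spaces are equal. This is again a contradiction.

It remains to prove the last assertion. Let $2e<d$, and let $E$ be the globally generated bundle of rank $r$ given by Lemma \ref{serre}. Choose a surjection $\Oh_X^{\oplus b}\to E$, with kernel $K$. Both $E$ and $K^\vee$ are globally generated with determinant $\Oh_X(e)$. Hence $E^\vee(e)=\bigwedge^{r-1}E$ and $K(e)=\bigwedge^{b-r-1}K^\vee$ are globally generated. This gives a complex
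\[
\Oh_X(-e)^{\oplus b'}\xrightarrow{\ u\ }\Oh_X^{\oplus b}\xrightarrow{\ v\ }\Oh_X(e)^{\oplus b''}
\]
in which $u$ and $v$ have constant ranks $b-r$ and $r$, and $\coker u=E$.

Lift $u$ and $v$ to matrices $\tilde u$ and $\tilde v$ over $S$. The entries of $\tilde v\tilde u$ are multiples of $f$ of degree $2e<d$, so $\tilde v\tilde u=0$. Near $X$ the ranks of $\tilde u$ and $\tilde v$ are at least $b-r$ and $r$, and their sum is at most $b$. So $\coker\tilde u$ is locally free near $X$, and its double dual is a reflexive sheaf on $\bbP^{n+1}$ which restricts to $E$. Since $\HH^1_*(E)=0$ by Lemma \ref{transfer}, Lemma \ref{restrict} shows that $\Gamma_*E$ has finite projective dimension. Thus $Z$ is extendable, by Lemma \ref{transfer} and Proposition \ref{pd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
We may assume that $\rk E\geq2$. Let $Z$ be as in Lemma \ref{bertini}. If $Z$ is non-empty, it is ACM by Lemma \ref{transfer} and extendable by Theorem \ref{main}. In either case $\Gamma_*I_Z$, and hence $\Gamma_*E$, has finite projective dimension. As $\Gamma_*E$ is maximal Cohen--Macaulay, it is free.
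\end{proof}

\section{Proof of Theorem \ref{sharp} via the Koszul factorization}

The subscheme in part (a) is a degeneracy locus of a filtered map, in the spirit of \cite{Chang}. To check that it is tame we use the minimal exponent $\widetilde\alpha$. This invariant is the minimum of its values on the members of any open cover. We need the following facts, in which $P$ is a local complete intersection of pure codimension $c$ in a smooth variety $Y$.
\begin{enumerate}
\item[(M1)] If $\widetilde\alpha(P)\geq c+1$, then $P$ has rational singularities and is $1$-Du Bois (\cite[Theorem 1.3, Corollary 1.7]{CDMO} and \cite[Theorem F]{MP}).
\item[(M2)] If $P$ is defined by $h_1,\dots,h_c$, then $\widetilde\alpha(P)$ is the minimal exponent of $\sum y_jh_j$ on $Y\times(\bbA^c\setminus\{0\})$ (\cite[Theorem 1.1]{CDMO}).
\item[(M3)] If $Y\to B$ is smooth and all fibres $P_b\subset Y_b$ have pure codimension $c$, then $\widetilde\alpha(P_b)\geq\widetilde\alpha(P)$ for general $b$ (\cite[Theorem 1.2]{CDMO}).
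\item[(M4)] If $u_1,\dots,u_m$ generate a non-zero ideal $\mathfrak a$ on $Y$, then the minimal exponent of $\sum t_iu_i$ on $Y\times\bbA^m$ is the log canonical threshold $\operatorname{lct}(\mathfrak a)$ (\cite{Mus}). Both are infinite if $\mathfrak a$ is the unit ideal.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Write $f=\sum x_ig_i$ and put $K_p=\bigwedge^p(S(-1)^{\oplus n+2})$. Let $\partial:K_p\to K_{p-1}$ be contraction with $(x_i)$, and let $\sigma:K_p\to K_{p+1}(d)$ be exterior multiplication by $(g_i)$. Then $(\partial+\sigma)^2=f$. So $\partial+\sigma$ defines the standard matrix factorization $(\varphi,\psi)$ (see \cite{BGS}) on
\[
Q_0=\bigoplus_{i\geq-1}K_{2i+2}(id),\qquad Q_1=\bigoplus_{i\geq-1}K_{2i+3}(id).
\]
It is reduced because $d\geq2$. Hence $\coker\varphi=\Gamma_*E$ for an ACM bundle $E$, and this module has infinite projective dimension.

Let $E_i\subset E$ be the subsheaf generated by the summands of $Q_0$ with index at least $i$. The sheaf associated with $K_{p+1}/\partial K_{p+2}$ is $\Omega^p_{\bbP^{n+1}}$, and it is zero for $p=-1$. So $E_0=E$, and there are surjections
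\begin{equation}\label{graded}
\Omega^{2i+1}_{\bbP^{n+1}}(id)|_X\lra E_i/E_{i+1}.
\end{equation}
The sources have ranks $r_i=\binom{n+1}{2i+1}$, which add up to $2^n$. Thus $\rk E\leq2^n$. The same argument bounds the rank of $\coker\psi$ by $2^n$. These two ranks add up to $\rk Q_0=2^{n+1}$. Hence equality holds, and the maps \eqref{graded} are isomorphisms.

The sheaf $E_{k+1}$ is zero for odd $n$ and is a line bundle for even $n$. Set $V=E/E_{k+1}$, $r=\rk V$, and $V_i=E_i/E_{k+1}$ for $0\leq i\leq k$. The module $K_{2i+2}(id)$ is a sum of copies of $S(l_i)$, where $l_i=i(d-2)-2$. The $l_i$ are non-decreasing, so $V_i(-l_i)$ is globally generated. Define a split bundle of rank $r-1$ by
\[
L=L_k\oplus\dots\oplus L_0,\qquad L_k=\Oh_X(l_k)^{\oplus r_k-1},\qquad L_i=\Oh_X(l_i)^{\oplus r_i}\quad(i<k).
\]
Let $B$ be the vector space of maps $\Phi:L\to V$ such that $\Phi(L_i)\subset V_i$ for all $i$.

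\begin{claim}\label{ladder}
A general $\Phi\in B$ is injective on fibres outside a set of codimension at least $2$, and $\bbP(\coker\Phi)$ is a $1$-Du Bois variety.
\end{claim}

\noindent{\it Proof of Claim \ref{ladder}.}
Over a small affine open $U\subset X$, choose a frame of $V$ adapted to $V_k\subset\dots\subset V_0$, and a frame of $L$ in the order $L_k,\dots,L_0$. Then $\Phi$ is an $r\times(r-1)$ matrix with $\Phi_{sj}=0$ for $s>\nu(j)$. Here $\nu(j)=\rk V_i$ if the $j$-th column belongs to $L_i$. The function $\nu$ is non-decreasing, and
\[
\nu(j)\geq j+1 .
\]
Let $\mathbb M$ be the space of all scalar matrices of this shape. Since each $V_i(-l_i)$ is globally generated, evaluation $B\times U\to\mathbb M\times U$ is a surjection of vector bundles over $U$. It splits, so $B\times U\cong\mathbb M\times U'$ with $U'$ smooth, and the universal matrix is the projection to $\mathbb M$.

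Consider the pairs $(\Phi,[y])\in\mathbb M\times\bbP^{r-2}$ with $\Phi y=0$. If $y_a$ is the last non-zero coordinate of $y$, then $[y]$ depends on $a-1$ parameters and imposes $\nu(a)\geq a+1$ independent conditions on $\Phi$. So the non-injective matrices have codimension at least $2$ in $\mathbb M$. This proves the first assertion.

Let $\mathcal P\subset B\times\bbP(V)$ be the family of the schemes $\bbP(\coker\Phi)$. Locally it is defined by the $r-1$ equations $\sum_s\xi_s\Phi_{sj}=0$, where $[\xi]\in\bbP^{r-1}$. If $\xi_b$ is the first non-zero coordinate of $\xi$, then $[\xi]$ depends on $r-b$ parameters, and the $r-b$ equations with $j\geq b$ are independent conditions on $\Phi$. So $\mathcal P$ is a local complete intersection of pure codimension $r-1$. The same then holds for its fibres over a dense open subset of $B$.

By (M2), $\widetilde\alpha(\mathcal P)$ is computed by the function
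\[
\sum_{s\leq\nu(j)}\Phi_{sj}\,\xi_sy_j
\]
on the charts $\{\xi_b=1,\ y_a\neq0\}$. The $\Phi_{sj}$ are independent coordinates. By (M4), the minimal exponent on such a chart is therefore $\operatorname{lct}(\mathfrak a)$, where $\mathfrak a=(\xi_sy_j:s\leq\nu(j))$. If $b\leq a+1$, then $\mathfrak a$ is the unit ideal. If $b\geq a+2$, then $\mathfrak a$ contains
\[
\xi_1,\dots,\xi_{a+1},\qquad\xi_{j+1}y_j\quad(a+1\leq j\leq b-2),\qquad y_{b-1},\dots,y_{r-1}.
\]
These are $r$ squarefree monomials in pairwise disjoint sets of variables. Each has threshold $1$, and thresholds of ideals in disjoint variables add. So $\operatorname{lct}(\mathfrak a)\geq r$.

Thus $\widetilde\alpha(\mathcal P)\geq r$. By (M3) and (M1), the general fibre $\bbP(\coker\Phi)$ is normal and $1$-Du Bois. It is connected, since it maps onto $X$ with projective spaces as fibres. So it is a variety.\hfill$\diamondsuit$

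\smallskip

By Claim \ref{ladder} and Hilbert--Burch, $\coker\Phi=I_Z(c)$, where $Z$ is empty or tame and $c=c_1(V)-c_1(L)$. The kernel of $E\to I_Z(c)$ is an extension of $L$ by $E_{k+1}$, so it is split. By Lemma \ref{transfer} and Proposition \ref{pd}, $Z$ is non-empty, ACM and not extendable. Since $c_1(\Omega^p_{\bbP^{n+1}}(p+1))=\binom np$, we have
\[
c=l_k+\sum_{i=0}^kc_1\big(\Omega^{2i+1}_{\bbP^{n+1}}(2i+2)\big)=k(d-2)-2+2^{n-1}.
\]
Finally, $V(2)=V_0(-l_0)$ is globally generated, and hence so is $I_Z(c+2)$.

\smallskip

(b) The quadric $\sum z_i^2=0$ in $\bbP^{n+1}$ has a linear matrix factorization of size $2^{k+1}$. Its cokernel is a twisted spinor bundle, which is globally generated of rank $2^k$ with first Chern class $2^{k-1}$ (see \cite{Ott}). Substitute $z_i=x_i^{d/2}$. This gives a reduced matrix factorization of the Fermat polynomial. Its cokernel is a globally generated ACM bundle $E$ with first Chern class $2^{k-2}d$, and $\Gamma_*E$ has infinite projective dimension. The required subscheme is supplied by Lemmas \ref{bertini} and \ref{transfer} and Proposition \ref{pd}.
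\end{proof}

\begin{remark}\label{needed}
Theorem \ref{main} is false without (iii). Let $X$ be the Fermat hypersurface of even degree $d$ and dimension $n\geq5$. Put $J=(x_0,x_1)\subset R$ and $m=2^k$. The construction in (b), applied to $R/J$, gives a non-free maximal Cohen--Macaulay $R/J$-module $N$, with $m$ generators of degree $0$ and relations of degree $d/2$. Since $J^{m-1}/J^m\cong(R/J)(1-m)^{\oplus m}$, there is a surjection $J^{m-1}\to N(1-m)$. Its kernel $I$ is generated in degrees at most $d/2+m-1$, and
\[
0\lra N(1-m)\lra R/I\lra R/J^{m-1}\lra0
\]
is exact. The module $R/J^{m-1}$ is Cohen--Macaulay of finite projective dimension. The module $N$ has infinite projective dimension over $R$, by Nagata's theorem on factoring out a regular element of $\mathfrak m\setminus\mathfrak m^2$ (see \cite[\S2.2]{Avr}). So $I$ defines a non-extendable ACM subscheme, which for large $d$ is cut out in degree less than $d$.
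\end{remark}

\section{Proof of Theorem \ref{lci}}

We use the Barth--Larsen theorem in the form given in \cite[\S9]{FL}: if $Z\subset\bbP^M$ is a local complete intersection of pure dimension $s$, then $\pi_i(\bbP^M,Z)=0$ for $i\leq2s-M+1$.

\begin{proof}[Proof of Theorem \ref{lci}]
Let $\iota:Z\to X$ be the inclusion, $N$ its normal bundle, $\lambda=c_1(N)$, and $h$ the hyperplane class. We first show that $\lambda\in\bbZ h$ in $\HH^2(Z,\bbZ)$. We have $\pi_i(\bbP^{n+1},Z)=0$ for $i\leq n-4$. For $n\geq7$, this gives $\HH^2(Z,\bbZ)=\bbZ h$.

For $n=6$, it shows that $\HH_1(Z,\bbZ)=0$ and that $h:\HH_2(Z,\bbZ)\to\bbZ$ is onto. So $\HH^2(Z,\bbZ)/\bbZ h$ is torsion-free. Algebraic classes in $\HH^6(X,\bbQ)$ are multiples of $h^3$, by the Noether--Lefschetz theorem \cite{Del}. We may therefore write $[Z]=\kappa h^2$ and $\iota_*\lambda=\gamma h^3$, with $\kappa,\gamma\in\bbQ$ and $\kappa>0$. The self-intersection formula \cite[Corollary 6.3]{Ful} gives
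\[
\gamma^2d=(\iota_*\lambda)^2=\int_Zc_2(N)\lambda^2=[Z]\cdot\iota_*(\lambda^2)=\kappa\int_Z\lambda^2h^2 .
\]
Also $\int_Zh^4=\kappa d$ and $\int_Z\lambda h^3=\gamma d$. Hence $\mu=\lambda-(\gamma/\kappa)h$ satisfies $\int_Z\mu h^3=\int_Z\mu^2h^2=0$. On a projective variety, these two equalities imply that a multiple of $\mu$ is algebraically trivial \cite[Theorem 9.6.3]{Kleiman}. So $\lambda\in\bbZ h$ in this case too.

As $Z$ is ACM, $\HH^1(\Oh_Z)=0$, and therefore $\det N\cong\Oh_Z(c)$ for some $c$. Lemma \ref{serre} now exhibits $Z$ as the zero scheme of a section of a rank $2$ bundle $E$. By Lemma \ref{transfer} and Serre duality, $E$ is ACM. Rank $2$ ACM bundles on smooth hypersurfaces of dimension at least $5$ are split \cite{Kleppe,MPR}. Thus $Z$ is cut out in $X$ by two forms.
\end{proof}

\end{document}
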